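\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}[1]{\mathbf{P}^{#1}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Maximal exceptional sequences]{Maximal exceptional sequences that do not contaminate the Picard lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and Altmann asked whether every exceptional sequence of $2^r$ line bundles on $(\proj{1})^r$ produces all other line bundles by repeated use of the Koszul complexes of the factors. We show that this fails for every $r\ge 5$, and on every product of five or more projective spaces. Our counterexamples nevertheless generate the derived category. This follows from a criterion for fullness which holds for any number of factors.
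\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}
In \cite{Be} Beilinson showed that the derived category of $\proj{d}$ is generated by $\mc{O},\mc{O}(1),\ldots,\mc{O}(d)$. This is the first example of a full exceptional sequence. A sequence of line bundles $\mc{L}_1,\ldots,\mc{L}_n$ on the complex variety
\[
X=\proj{d_1}\times\cdots\times\proj{d_r},\qquad d_\nu\ge 1,
\]
is {\it exceptional} if
\[
\RHom(\mc{L}_j,\mc{L}_i)=0\quad\text{for all } i<j,
\]
and is {\it full} if moreover it generates the bounded derived category $D(X)$. Its length is at most $N=\prod(d_\nu+1)$, the rank of $K_0(X)$, and it is called {\it maximal} when $n=N$.

Kuznetsov \cite{Ku} conjectured that on a variety with a full exceptional sequence, every exceptional sequence of the same length is full. Krah \cite{Kr} found a counterexample on the plane blown up in ten general points. For sequences of line bundles on toric and homogeneous varieties the question has been studied by Mironov \cite{Mi}, Altmann and Altmann \cite{AA}, Altmann and Witt \cite{AW}, Altmann, Hochenegger and Witt \cite{AHW}, and Yang \cite{Ya}.

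On $X$ there is an elementary way of proving fullness. Identify $\mathrm{Pic}(X)$ with $\Z^r$. The Koszul complex of $\proj{d_\nu}$ shows that the set of line bundles in a triangulated subcategory obeys the following rule.
\begin{itemize}
\item[(C)] If it contains $d_\nu+1$ consecutive points of a line parallel to the $\nu$-th axis, then it contains the whole line.
\end{itemize}
Following \cite[Def. 2.3]{AA}, we say that a set {\it contaminates} $\Z^r$ if the smallest set containing it and obeying (C) is $\Z^r$. What is known about this is the following.

\begin{thm}[\cite{AW}, \cite{AA}]
\label{T:known}
Suppose that $r\le 2$, or that $X=(\proj{1})^3$. Then every maximal exceptional sequence of line bundles on $X$ contaminates $\Z^r$, and hence is full.
\end{thm}

The case $(\proj{1})^3$ depends on a computer search. It was obtained as a first step in the problem, raised in \cite[\S1.2]{AA} and traced there to \cite{Mi}, of whether every maximal exceptional sequence of line bundles on $(\proj{1})^r$ contaminates $\Z^r$. Indeed, \cite[Def. 2.2]{AA} takes contamination as the combinatorial definition of fullness on a product of projective spaces.

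We answer this question in the negative. On $(\proj{1})^5$ there is an exceptional sequence of $32$ line bundles, no two of which lie on a line parallel to an axis. More generally, whenever $r\ge5$ there is a maximal exceptional sequence on $X$ to which (C) cannot be applied even once (Theorem \ref{T:main}). These sequences are full, so contamination and fullness are different conditions. To prove that they are full we need a substitute for (C). We introduce {\it framed} sequences, and prove that a maximal framed sequence is full, whatever the number and the dimensions of the factors (Theorem \ref{T:framed}). Further full sequences are obtained from these by reflecting some of their members (Proposition \ref{P:reflect}).

The contamination problem resembles Keller's conjecture, that in a tiling of $\mathbb{R}^r$ by translates of the unit cube some two cubes share a facet. That conjecture was disproved for $r\ge10$ by Lagarias and Shor \cite{LS}, and for $r\ge 8$ by Mackey \cite{Ma}. The configuration of $12+12+4$ points of $\Z^4$ used in the last section is, after relabelling, the one found by Lagarias and Shor. A tiling carries no order, and the new points here are that this configuration can be ordered so as to be exceptional, and that after reflecting four of its points a single additional factor suffices.

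We do not settle the contamination problem for $r=4$, nor for $r=3$ outside Theorem \ref{T:known}. Nor do we decide whether {\it every} maximal exceptional sequence of line bundles on $X$ generates $D(X)$. Our result shows that this cannot be proved by (C) alone.

\section{Exceptional sequences of lattice points}
\label{S:lattice}
We begin by fixing notation. Let $d=(d_1,\ldots,d_r)$, and let $X$ and $N$ be as above. By the K\"unneth formula, for $a,b\in\Z^r$ we have $\RHom(\mc{O}(b),\mc{O}(a))=0$ if and only if
\begin{equation}
\label{E:witness}
1\le b_\nu-a_\nu\le d_\nu
\end{equation}
for some $\nu$.

\begin{Def}
\label{D:arrow}
An index $\nu$ satisfying \eqref{E:witness} is a {\it witness} for the pair $(a,b)$. We write $a\to b$ if there is one. A sequence $s=(s^1,\ldots,s^n)$ in $\Z^r$ is {\it exceptional of type $d$} if $s^i\to s^j$ for all $i<j$. We call it maximal, or full, if the sequence of line bundles $\mc{O}(s^i)$ is so. An exceptional sequence of type $(1,\ldots,1)$ is called {\it binary}.
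\end{Def}

Angle brackets denote the triangulated subcategory generated by a set of objects, or by the line bundles attached to a set of lattice points. Subcategories are full and closed under isomorphism. The following facts are standard; see \cite{Be} for 3.\ and \cite{Bo} for 4.\ and 5.

\begin{rem}
\label{R:facts}
Let $s$ be exceptional of type $d$, and put $E_i=\mc{O}(s^i)$.
\begin{itemize}
\item[1.] The points of $s$ have distinct images in $\prod\Z/(d_\nu+1)$. Thus $n\le N$, and if $s$ is maximal then each residue class occurs exactly once.
\item[2.] Let $X=Y\times\proj{d_r}$ and $F\in D(Y)$. By the Koszul complex, a triangulated subcategory containing $F\boxtimes\mc{O}(m)$ for $d_r+1$ consecutive values of $m$ contains it for all $m$.
\item[3.] The lattice points in any translate of $\prod[0,d_\nu]$ by a vector of $\Z^r$ generate $D(X)$.
\item[4.] The subcategory $\langle s\rangle$ is admissible. Hence $s$ is full as soon as the left or the right orthogonal of $\langle s\rangle$ is zero. For each $k$, every $Z\in\langle s\rangle$ lies in a triangle $Z'\to Z\to Z''$ with $Z'\in\langle E_{k+1},\ldots,E_n\rangle$ and $Z''\in\langle E_1,\ldots,E_k\rangle$.
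\item[5.] If $s$ is full, then $\langle E_1,\ldots,E_k\rangle$ consists of all $Z\in D(X)$ such that $\RHom(E_j,Z)=0$ for $j>k$.
\end{itemize}
\end{rem}

A binary sequence gives rise to sequences of every type, as follows.

\begin{Def}
\label{D:box}
For $k\in\Z$ let
\[
I_\nu(2k)=\{k(d_\nu+1)\},\qquad
I_\nu(2k+1)=k(d_\nu+1)+\{1,\ldots,d_\nu\}.
\]
The {\it box} of $a\in\Z^r$ is $B(a)=\prod_\nu I_\nu(a_\nu)$, and we put $\mc{B}(a)=\langle B(a)\rangle\subset D(X)$. If $s$ is a binary sequence, $s[d]$ is the sequence obtained by replacing each $s^i$ by the points of $B(s^i)$, listed in lexicographic order.
\end{Def}

The intervals $I_\nu(m)$ partition $\Z$ in increasing order, and $I_\nu(m)\cup I_\nu(m+1)$ always consists of $d_\nu+1$ consecutive integers.

\begin{lem}
\label{L:box}
Let $a,b\in\Z^r$, and let $s$ be a binary sequence.
\begin{itemize}
\item[1.] If $b_\nu=a_\nu+1$, then $\nu$ is a witness of type $d$ for every pair in $B(a)\times B(b)$. In particular $\RHom(\mc{B}(b),\mc{B}(a))=0$.
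\item[2.] $s[d]$ is exceptional of type $d$, and it is maximal if $s$ is.
\item[3.] If any two points of $s$ differ in at least two coordinates, then a line parallel to the $\nu$-th axis contains at most $d_\nu$ points of $s[d]$.
\end{itemize}
\end{lem}

\begin{proof}
The first statement follows from the observation just made. It supplies witnesses for two points of $s[d]$ in different boxes. For two points in the same box, the first coordinate in which they differ is a witness. If $s$ is maximal, each class of $(\Z/2)^r$ occurs once in $s$, so the length of $s[d]$ is $\prod(1+d_\nu)$. Finally, if a line parallel to the $\nu$-th axis meets both $B(a)$ and $B(b)$, then $a$ and $b$ agree outside the coordinate $\nu$. Under the hypothesis of 3.\ the line therefore meets at most one box of $s$, and it does so in at most $d_\nu$ points.
\end{proof}

\section{Fullness of framed sequences}
\label{S:framed}
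A frame assigns to a coordinate of a point an interval $[c,c+d_\nu]$ containing it, in such a way that only witnesses with a common interval are needed.

\begin{Def}
\label{D:frame}
Let $s$ be exceptional of type $d$, and let $J\subset\{1,\ldots,r\}$. A {\it $J$-frame} of $s$ is a family of integers $c^i_\nu$, for $1\le i\le n$ and $\nu\in J$, such that
\begin{itemize}
\item[1.] $0\le s^i_\nu-c^i_\nu\le d_\nu$ for all $i$ and all $\nu\in J$;
\item[2.] for all $i<j$, the pair $(s^i,s^j)$ has a witness $\nu$ such that either $\nu\notin J$ or $c^i_\nu=c^j_\nu$.
\end{itemize}
A witness as in 2.\ is called {\it good}. We say that $s$ is {\it framed} if it has a $J$-frame for $J=\{1,\ldots,r\}$.
\end{Def}

\begin{rem}
\label{R:framebox}
If a binary sequence $s$ is framed by the integers $c^i_\nu$, then $s[d]$ is framed. One assigns to every point of $B(s^i)$ the integers $\min I_\nu(c^i_\nu)$. The witnesses inside a box are then good, and so are those which Lemma \ref{L:box}(1) derives from good witnesses of $s$.
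\end{rem}

\begin{thm}
\label{T:framed}
Let $s$ be a maximal exceptional sequence of type $d$ which has a $J$-frame, where $J$ omits at most two indices. Then $s$ is full. In particular, every maximal framed sequence is full.
\end{thm}

\begin{proof}
We use induction on $|J|$. If $J$ is empty then $r\le2$, and Theorem \ref{T:known} applies. (For a framed sequence the induction ends at $r=0$, where $X$ is a point, so Theorem \ref{T:known} is not needed in that case.)

Otherwise we may assume that $r\in J$. Write $X=Y\times\proj{e}$ with $e=d_r$, and
\[
s^i=(y^i,\,c^i+h^i),\qquad y^i\in\Z^{r-1},\quad c^i=c^i_r,\quad 0\le h^i\le e.
\]
Let $F_i=\mc{O}_Y(y^i)$ and $\mc{S}=\langle s\rangle$. For $i<j$,
\begin{equation}
\label{E:last}
r\text{ is a good witness for }(s^i,s^j)\ \Longrightarrow\ c^i=c^j\text{ and }h^i<h^j.
\end{equation}

For any function $\phi:\Z\to\{0,\ldots,e\}$, let
\[
S(\phi)=\{\,i : h^i=\phi(c^i)\,\}.
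\]
We first show that $(F_i)_{i\in S(\phi)}$ is a full exceptional sequence on $Y$. By \eqref{E:last}, any two indices in $S(\phi)$ have a good witness different from $r$. Thus $(y^i)_{i\in S(\phi)}$ is exceptional and has a $(J\setminus\{r\})$-frame. In particular $|S(\phi)|\le N/(e+1)$. The same bound holds for each of the functions $\phi,\phi+1,\ldots,\phi+e$, with values reduced modulo $e+1$, and the corresponding sets partition $\{1,\ldots,N\}$. Hence $|S(\phi)|=N/(e+1)$. So the sequence is maximal, and it is full by the induction hypothesis.

Next we prove, by induction on $i$, that
\begin{equation}
\label{E:claim}
F_i\boxtimes\mc{O}(c^i+h)\in\mc{S}\qquad\text{for } 0\le h\le h^i.
\end{equation}
Observe that once \eqref{E:claim} is known for an index $j$ with $h^j=e$, Remark \ref{R:facts}(2) gives
\begin{equation}
\label{E:filled}
F_j\boxtimes\mc{O}(m)\in\mc{S}\qquad\text{for all } m\in\Z.
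\end{equation}
There is nothing to prove for $h=h^i$, so let $h<h^i$. Define $\phi(c^i)=h$, and $\phi(c)=e$ for $c\ne c^i$. Then $i\notin S(\phi)$. If $j\in S(\phi)$ and $j>i$, then either $c^j\neq c^i$ or $h^j=h<h^i$. By \eqref{E:last} we get $y^i\to y^j$, that is, $\RHom(F_j,F_i)=0$. Remark \ref{R:facts}(5) now shows that
\[
F_i\in\langle\, F_j : j\in S(\phi),\ j<i\,\rangle .
\]
For each of these $j$ the bundle $F_j\boxtimes\mc{O}(c^i+h)$ lies in $\mc{S}$: if $c^j=c^i$ it equals $\mc{O}(s^j)$, and if $c^j\ne c^i$ then $h^j=e$ and \eqref{E:filled} applies. Since the functor $-\boxtimes\mc{O}(c^i+h)$ is exact, \eqref{E:claim} follows.

Finally, take $\phi$ constant with value $e$. The $F_j$ with $j\in S(\phi)$ generate $D(Y)$ and satisfy \eqref{E:filled}. Therefore $\mc{S}$ contains every line bundle on $X$, and $\mc{S}=D(X)$.
\end{proof}

Say that $s$ is {\it separated in the direction $\nu$} if the set of $\nu$-th coordinates of its points can be divided into clusters of diameter at most $d_\nu$, with values in different clusters differing by more than $d_\nu$.

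\begin{cor}
\label{C:separated}
A maximal exceptional sequence which is separated in all but at most two directions is full.
\end{cor}

\begin{proof}
Let $J$ be the set of separated directions, and let $c^i_\nu$ be the least element of the cluster containing $s^i_\nu$. Then every witness is good.
\end{proof}

\section{Reflections}
\label{S:reflect}
In this section $s=(s^1,\ldots,s^n)$, $n=2^r$, is a maximal binary sequence, framed by integers $c^i_\nu$. The symbol $\to$ refers to the type $(1,\ldots,1)$ from now on.

\begin{Def}
\label{D:reflect}
The {\it reflection} of $s^k$ is the point $\hat s^k$ given by
\[
\hat s^k_\nu=
\begin{cases}
c^k_\nu+2&\text{if } s^k_\nu=c^k_\nu,\\
c^k_\nu+1&\text{if } s^k_\nu=c^k_\nu+1.
\end{cases}
\]
For $R\subset\{1,\ldots,n\}$, let $s_R$ be the sequence consisting of the $s^i$ with $i\notin R$, in increasing order of $i$, followed by the $\hat s^k$ with $k\in R$, in decreasing order of $k$.
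\end{Def}

\begin{pro}
\label{P:reflect}
For every $R$ the sequence $s_R$ is a maximal binary sequence, and $s_R[d]$ is full for every $d$.
\end{pro}

\begin{proof}
Let $i<k$, let $\nu$ be a good witness for $(s^i,s^k)$, and put $c=c^i_\nu=c^k_\nu$. Then
\[
s^i_\nu=c,\qquad s^k_\nu=\hat s^k_\nu=c+1,\qquad \hat s^i_\nu=c+2,
\]
and so
\begin{equation}
\label{E:four}
s^i\to s^k,\qquad s^i\to\hat s^k,\qquad s^k\to\hat s^i,\qquad \hat s^k\to\hat s^i .
\end{equation}
This shows that $s_R$ is exceptional. It has length $2^r$.

Suppose that $Z\in D(X)$ satisfies $\RHom(\mc{B}(b),Z)=0$ for every point $b$ of $s_R$. By Remark \ref{R:facts}(4) it is enough to prove that $Z=0$. Let $\mc{D}_k=\langle\mc{B}(s^1),\ldots,\mc{B}(s^k)\rangle$. We show that $Z\in\mc{D}_k$ by descending induction on $k$. We have $\mc{D}_n=D(X)$ by Remark \ref{R:framebox} and Theorem \ref{T:framed}.

Assume that $Z\in\mc{D}_k$ with $k\geq 1$, and take a triangle
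\[
Z'\longrightarrow Z\longrightarrow Z'',\qquad Z'\in\mc{B}(s^k),\quad Z''\in\mc{D}_{k-1}.
\]
Let $b=\hat s^k$ if $k\in R$, and $b=s^k$ otherwise. By \eqref{E:four} we have $s^i\to b$ for all $i<k$, so $\RHom(\mc{B}(b),Z'')=0$ by Lemma \ref{L:box}(1). Hence $\RHom(\mc{B}(b),Z')=0$.

In either case $b_\nu$ equals $s^k_\nu$ or $s^k_\nu+2$, so that
\[
C=\prod_{\nu}\{\,b_\nu,\ s^k_\nu+1\,\}
\]
is the set of vertices of a unit cube. Each $a\in C$ other than $b$ satisfies $s^k\to a$, and therefore $\RHom(\mc{B}(a),Z')=0$ as well. The union of the boxes $B(a)$, $a\in C$, is a set as in Remark \ref{R:facts}(3), so it generates $D(X)$. Thus $Z'=0$ and $Z\in\mc{D}_{k-1}$. At the last step we obtain $Z\in\mc{D}_0=0$.
\end{proof}

\section{Sequences that do not contaminate}
\label{S:main}
We start in $\Z^4$. Let $\one=(1,1,1,1)$, and let $G=(g^1,g^2,g^3,g^4)$ be the sequence of rows of the matrix
\[
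\begin{pmatrix}
0&0&0&0\\
2&1&2&2\\
1&2&3&1\\
3&3&1&3
\end{pmatrix}.
\]
The entries in each column are distinct. The first and last columns are equal, so the involution $\tau$ of $\Z^4$ which exchanges the first and last coordinates fixes every $g^k$.

\begin{Def}
\label{D:transversal}
The {\it transversal} attached to a permutation $\sigma=\sigma_1\sigma_2\sigma_3\sigma_4$ of $1,2,3,4$ is the point $(g^{\sigma_1}_1,g^{\sigma_2}_2,g^{\sigma_3}_3,g^{\sigma_4}_4)$. Let $P=(p^1,\ldots,p^{12})$ be the sequence of transversals in Table \ref{Tab:P}, and let $P'=\tau P$.
\end{Def}

\begin{table}[ht]
\[
\begin{array}{r|c|c|ccccccccccc}
i&\sigma&p^i& j=2&3&4&5&6&7&8&9&10&11&12\\ \hline
1 &4312&(3,2,0,2)&3&4&2&2&2&3&4&4&4&4&3\\
2 &1342&(0,2,1,2)& &4&2&2&1&1&1&4&4&1&1\\
3 &1324&(0,2,2,3)& & &2&2&1&1&1&3&3&1&1\\
4 &1423&(0,3,2,1)& & & &3&1&1&1&3&3&1&1\\
5 &1432&(0,3,3,2)& & & & &1&1&1&4&4&1&1\\
6 &3412&(1,3,0,2)& & & & & &3&4&4&4&4&3\\
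7 &3142&(1,0,1,2)& & & & & & &4&4&4&4&2\\
8 &3124&(1,0,2,3)& & & & & & & &3&2&2&2\\
9 &2134&(2,0,3,3)& & & & & & & & &2&2&2\\
10&1234&(0,1,3,3)& & & & & & & & & &1&1\\
11&3214&(1,1,0,3)& & & & & & & & & & &3\\
12&3241&(1,1,1,0)& & & & & & & & & & &
\end{array}
\]
\caption{The sequence $P$. The entry in row $i$ and column $j$ is an index $\nu$ for which $(p^i_\nu,p^j_\nu)$ is $(0,1)$ or $(2,3)$.}
\label{Tab:P}
\end{table}

\begin{rem}
\label{R:trans}
The following properties are read off from the definition.
\begin{itemize}
\item[1.] The points of $P'$ are transversals, and $\tau$ fixes no transversal.
\item[2.] Two distinct transversals differ in at least two coordinates, since two distinct permutations differ in at least two places.
\item[3.] A transversal $p$ agrees with each $g^k$ in one coordinate. Hence $g^k-\one\to p$ and $p\to g^k+\one$ for all $k$.
\end{itemize}
\end{rem}

\begin{lem}
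\label{L:disjoint}
The four sets $G-\one$, $P$, $P'$, $G+\one$ are pairwise disjoint.
\end{lem}

\begin{proof}
The twelve pairs $(p^i_2,p^i_3)$ are distinct, and $\tau$ does not change them. So $\tau p^i=p^j$ would force $i=j$, contrary to Remark \ref{R:trans}(1). By Remark \ref{R:trans}(3), no transversal lies in $G\pm\one$. If $g^l-\one=g^k+\one$, the second coordinate shows that $(k,l)$ is $(1,3)$ or $(2,4)$. But in both cases $g^l_1-g^k_1=1$.
\end{proof}

\begin{pro}
\label{P:four}
Let $d=(d_1,\ldots,d_4)$ be arbitrary, and let $Y$ be the corresponding product of four projective spaces. The concatenations
\[
(P,\ G+\one),\qquad (P',\ G+\one),\qquad (G-\one,\ P)
\]
are maximal binary sequences, and the associated sequences of type $d$ are full. Moreover $\langle P[d]\rangle=\langle P'[d]\rangle$ in $D(Y)$.
\end{pro}

\begin{proof}
Put
\[
q^1=(1,1,1,1),\quad q^2=(3,0,3,3),\quad q^3=(0,3,2,0),\quad q^4=(2,2,0,2),
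\]
and consider the sequence of sixteen points
\[
t=(q^4,\,p^1,\,p^2,\,p^3,\,q^3,\,p^4,\,p^5,\,p^6,\,p^7,\,p^8,\,p^9,\,q^2,\,p^{10},\,p^{11},\,p^{12},\,q^1).
\]
We claim that $t$ is a binary sequence, framed by assigning to each coordinate $x$ the integer $2\lfloor x/2\rfloor$. This means that from any point of $t$ to any later one, some coordinate passes from $0$ to $1$ or from $2$ to $3$.

For two points of $P$ such a coordinate is given in Table \ref{Tab:P}. Each $q^k$ is next to a point of $P$, which we call its partner, and differs from it in a single coordinate:
\[
(q^4,p^1)\text{ and }(p^9,q^2)\text{ in the first},\qquad
(q^3,p^4)\text{ and }(p^{12},q^1)\text{ in the fourth}.
\]
That coordinate is a good witness for the pair. Now the table has no entry $1$ in a row or column labelled $1$ or $9$, and no entry $4$ in a row or column labelled $4$ or $12$. Its entries therefore remain valid when either or both of the points concerned are replaced by their partners. This proves the claim.

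Reflection in this frame adds $2$ to the even coordinates and leaves the odd ones alone. Thus
\[
\hat q^1=(1,1,1,1),\quad \hat q^2=(3,2,3,3),\quad \hat q^3=(2,3,4,2),\quad \hat q^4=(4,4,2,4),
\]
that is, $\hat q^k=g^k+\one$. Apply Proposition \ref{P:reflect} to $t$ and to $\tau t$, with $R$ the set of positions of the $q^k$. We obtain the assertions about $(P,G+\one)$ and $(P',G+\one)$. By Remark \ref{R:facts}(5), both $\langle P[d]\rangle$ and $\langle P'[d]\rangle$ are then equal to
\[
\mc{A}=\{\,Z\in D(Y):\ \RHom(\mc{B}(g^k+\one),Z)=0\text{ for all }k\,\}.
\]

The sequence $(G-\one,P)$ is exceptional, because $G-\one$ is a translate of $G+\one$ and because of Remark \ref{R:trans}(3). Suppose that $Z$ is left orthogonal to $(G-\one,P)[d]$. Since $I_\nu(m-2)=I_\nu(m)-(d_\nu+1)$, we have $\mc{B}(g^k-\one)=\mc{B}(g^k+\one)\otimes\omega_Y$. By Serre duality, the vanishing of $\RHom(Z,\mc{B}(g^k-\one))$ for all $k$ says that $Z\in\mc{A}$. But $\RHom(Z,\mc{A})=0$, so $Z=0$. Hence this sequence is full as well.
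\end{proof}

We now come to the main result.

\begin{thm}
\label{T:main}
Let $r\ge5$.
\begin{itemize}
\item[1.] There is a full exceptional sequence of $2^r$ line bundles on $(\proj{1})^r$, any two of which differ in at least two coordinates.
\item[2.] For all $d_1,\ldots,d_r\ge1$ there is a full exceptional sequence of $\prod(d_\nu+1)$ line bundles on $\proj{d_1}\times\cdots\times\proj{d_r}$ which, for each $\nu$, has at most $d_\nu$ points on every line parallel to the $\nu$-th axis.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{L:box} it suffices to find a maximal binary sequence $s$ in $\Z^r$ such that any two of its points differ in at least two coordinates, and such that $s[d]$ is full for every $d$.

First let $r=5$. We take the concatenation of four blocks
\begin{equation}
\label{E:s}
s=\bigl(\ (G-\one)\times\{0\},\ \ P\times\{2\},\ \ P'\times\{3\},\ \ (G+\one)\times\{1\}\ \bigr),
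\end{equation}
which has $4+12+12+4=32$ points.

Each block is exceptional by Proposition \ref{P:four}. The fifth coordinate is a witness from the first block to the fourth, and from the second block to the third. For the other four pairs of blocks, Remark \ref{R:trans}(3) gives a witness among the first four coordinates. So $s$ is a maximal binary sequence.

Two points of the first block, or of the fourth, differ in four coordinates. Two points of the second block, or of the third, differ in at least two by Remark \ref{R:trans}(2). Two points in different blocks differ in the fifth coordinate, and by Lemma \ref{L:disjoint} they also differ in one of the first four.

To prove fullness, write $X=Y\times\proj{d_5}$, let $\mc{S}=\langle s[d]\rangle$, and let $\mc{A}\subset D(Y)$ be the subcategory generated by the boxes of $P$. By Proposition \ref{P:four} the boxes of $P'$ generate the same subcategory. The two middle blocks therefore give $\mc{A}\boxtimes\mc{O}(m)\subset\mc{S}$ for the $d_5+1$ consecutive integers $m\in I_5(2)\cup I_5(3)$. By Remark \ref{R:facts}(2) this inclusion holds for all $m$. Combining it with the first block and the fullness of the boxes of $(G-\one,P)$, we find that
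\[
D(Y)\boxtimes\mc{O}(m)\subset\mc{S}
\]
for $m\in I_5(0)$. The last block and the fullness of the boxes of $(P,G+\one)$ give the same for $m\in I_5(1)$. These are again $d_5+1$ consecutive integers, so $\mc{S}=D(X)$ by Remark \ref{R:facts}(3).

For larger $r$ we use induction. Given $s$ in $\Z^r$, choose $v\in(2\Z)^r$ such that $s+v$ is disjoint from $s$, and let
\[
s'=\bigl(\,s\times\{0\},\ (s+v)\times\{1\}\,\bigr).
\]
This is a maximal binary sequence in $\Z^{r+1}$, and any two of its points differ in at least two coordinates. As $v$ is even, $(s+v)[d]$ is a translate of $s[d]$, and so both are full. Hence the boxes of $s'$ generate a subcategory containing $D(X)\boxtimes\mc{O}(m)$ for $0\le m\le d_{r+1}$, and this is all of $D(X\times\proj{d_{r+1}})$.
\end{proof}

\begin{cor}
\label{C:main}
On every product of $r\ge5$ projective spaces of positive dimension there is a maximal exceptional sequence of line bundles which generates the derived category, but contaminates no point of $\Z^r$ outside itself.
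\end{cor}

\begin{proof}
The sequence in Theorem \ref{T:main}(2) never has $d_\nu+1$ points on a line parallel to the $\nu$-th axis, so it already obeys (C).
\end{proof}

\end{document}
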